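\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcu}{\mathcal{U}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Cluster Structures in Rings of Classical Invariants}
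\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continuing the work of Fomin--Pylyavskyy, Carde and Fu on vectors and covectors, we determine which symmetric and skew-symmetric tensors can occur in a ring of $\SL(V)$-invariants that has a cluster structure. In the presence of at least $\dim V+3$ vectors, such a ring is a multigraded upper cluster algebra of full rank if and only if every tensor has order at most two. This refutes a conjecture of Fu. We also prove that Weyl's rings of orthogonal and symplectic invariants are cluster algebras whose variables include all of Weyl's generators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History and background}

Let $V$ be a complex vector space of dimension $d\ge 2$. Weyl \cite{Weyl} described the invariants of vectors and covectors for each classical group acting on $V$. The simplest of his rings, $\C[V^n]^{\SL(V)}$, is the Pl\"ucker ring of a Grassmannian, a basic example of a cluster algebra in the sense of Fomin and Zelevinsky \cite{FZ1}. Fomin and Pylyavskyy \cite{FP} proposed to study this example as part of classical invariant theory. Cluster structures have been found for the following rings, among others:
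\begin{itemize}
\item invariants of vectors, by Scott \cite{Scott}, cf.\ \cite{GSV};
\item invariants of vectors and covectors, by Fomin and Pylyavskyy \cite{FP} for $d=3$, by Carde \cite{Carde} for separated signatures, and by Fu \cite{Fu} for odd $d$ and admissible signatures of length greater than $d^2$;
\item semi-invariants of flag quivers, by Fei \cite{Fei};
\item functions on symmetric matrices and on $\SL_n/\SO_n$, by Ye \cite{Ye}, and algebras related to symmetric-square plethysm, by Fan and Fei \cite{FF}.
\end{itemize}

These results raise two questions. Do the other classical groups behave like $\SL(V)$? And how far can one go beyond vectors and covectors? Concerning the second question, Fu \cite[Section 5.3]{Fu} conjectured that the invariants of sufficiently many extensors of arbitrary levels, arranged admissibly, form a cluster algebra. The questions are linked, since orthogonal and symplectic invariants are $\SL(V)$-invariants with a bilinear form as an extra argument. We answer the first question, and we answer the second for all symmetric and skew-symmetric tensors when enough vectors are present.

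\subsection{Main results}

Call an irreducible $\SL(V)$-module \emph{rectangular} if its highest weight is $\ell\varpi_k$, where $\ell\ge1$ and $\varpi_k$ is a fundamental weight. Its \emph{order} is $\ell\cdot\min(k,d-k)$. All nontrivial symmetric and exterior powers of $V$ and $V^*$ are rectangular. The rectangular modules of order at most $2$ are the nontrivial modules in the list
\begin{equation}\label{eq:list}
V,\quad V^*,\quad \ext^2V,\quad \ext^2V^*,\quad S^2V,\quad S^2V^*.
\end{equation}

By a \emph{cluster structure} in a ring we mean an identification of the ring with an upper cluster algebra whose frozen variables are not inverted. A ring of invariants that is a cluster algebra has such a structure (Lemma~\ref{lem:ufd}). We call a cluster structure \emph{multigraded} if every cluster and frozen variable is homogeneous in each argument.

\begin{theorem}\label{thm:main}
Let $W_1,\dots,W_m$ be rectangular modules, at least $d+3$ of which are equal to $V$. The ring $\C[W_1\oplus\dots\oplus W_m]^{\SL(V)}$ has a multigraded cluster structure of full rank if and only if every $W_i$ has order at most $2$.
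\end{theorem}

The construction needs only $d$ vectors (Theorem~\ref{thm:exist}), and allows any number of forms. In the other direction, a single cubic form, or a single trivector when $d\ge6$, destroys the cluster structure. We are not aware of an earlier non-existence theorem of this kind.

Our second result is the analogue of the Fomin--Pylyavskyy conjecture for the remaining classical groups.

\begin{theorem}\label{thm:classical}
Let $n\ge d\ge3$. Let $K$ be the group $\SO(V)$ or $\Sp(V)$ of a nondegenerate symmetric or skew-symmetric form $\omega$.
\begin{enumerate}
\item[(a)] The ring $\C[V^n]^K$ is a cluster algebra, equal to its upper cluster algebra. Up to scalars, its cluster and frozen variables include all nonzero pairings $\omega(u_i,u_j)$ and determinants $\det(u_{i_1},\dots,u_{i_d})$.
\item[(b)] If $W$ is any direct sum of modules from \eqref{eq:list}, then $\C[V^n\oplus W]^K$ has a cluster structure. In particular, this holds for the invariants of $n$ vectors and any number of matrices.
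\end{enumerate}
\end{theorem}

For $n<d$, the ring $\C[V^n]^K$ is just a polynomial ring in the pairings.

The cluster structures in \cite{Fu} are multigraded and have one frozen variable for each argument. So would the conjectured extension to extensors. We show that these two properties force full rank, which gives the following.

\begin{cor}\label{cor:fu}
Consider a generalized signature in the sense of \cite[Section 5.3]{Fu} with at least $d+3$ vectors and an extensor of level $k$, where $3\le k\le d-3$. Its ring of invariants has no multigraded cluster structure with one frozen variable for each argument.
\end{cor}

A signature with $d$ consecutive vectors is $d$-admissible. Hence the last conjecture of \cite[Section 5.3]{Fu} fails for every $d\ge6$, and for arbitrarily long signatures.

These results have limits. In Theorem~\ref{thm:main} we obtain an upper cluster algebra, and we prove that it equals the cluster algebra only after one frozen variable is inverted. We do not exclude cluster structures that are not multigraded, or that have fewer frozen variables than arguments.

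Both halves of Theorem~\ref{thm:main} rest on Poisson geometry, and several ingredients come from earlier work. Our brackets are of the type introduced by Fock and Rosly \cite{FR} and developed in \cite{AKM,LM}. Lemma~\ref{lem:phi} is a special case of Zwicknagl's classification of Poisson modules \cite{Zw}; we include a short proof. The seeds on an affine chart come from a theorem of Goodearl and Yakimov \cite{GY}. Extending seeds from a chart by homogenization goes back to Geiss, Leclerc and Schr\"oer \cite{GLS1} and was made general by Francone \cite{Fr}. Lemma~\ref{lem:lift} is in the spirit of Schwarz's lifting theorems \cite{Sch}. The main new steps are the analysis of \emph{all} multigraded brackets (Proposition~\ref{prop:rigid}) and a Poisson argument showing that homogenization recovers the whole ring (Lemma~\ref{lem:indep}).

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects background on invariants, cluster algebras and Poisson nilpotent algebras. In Section~\ref{sec:poisson}, we attach a bracket to each ordering of the arguments, and show that a tensor of order at least $3$ makes every multigraded Poisson bracket degenerate. In Section~\ref{sec:proof}, we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:fu}. In Section~\ref{sec:classical}, we locate the Weyl generators among the cluster variables and prove Theorem~\ref{thm:classical}.

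\section{Context and Preliminaries}\label{sec:prelim}

\subsection{Rings of invariants}

Throughout, $G=\SL(V)$ and $W=W_1\oplus\dots\oplus W_m$ is a sum of rectangular modules, called \emph{arguments}. An argument $W_i=V$ is called a \emph{vector}, and its elements are written $u_i$. We extend each $W_i$ to a $\GL(V)$-module, in the obvious way for the modules \eqref{eq:list}.

The ring $R=\C[W]^G$ is factorial \cite[Theorem 3.17]{PV}, and its units are the constants. It is $\Z^m$-graded by the degrees in the arguments. We write $\epsilon_1,\dots,\epsilon_m$ for the Euler derivations of this multigrading.

\begin{defn}
A \emph{frame} is a list of $d$ vector arguments. Let $U$ be the matrix with these columns, let $P=\det U$, and let $W'$ be the sum of the other arguments. For $f\in\C[W']$, put $f^U(w)=f(U^{-1}w')$, where $w'$ is the component of $w$ in $W'$.
\end{defn}

The element $P$ is prime in $R$. The set $\{P\ne0\}$ is isomorphic to $\GL(V)\times W'$. Hence the quotient map is a trivial principal $G$-bundle there, and
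\begin{equation}\label{eq:chart}
R[P^{-1}]=\C[W']^U[P^{\pm1}]
\end{equation}
is a Laurent polynomial ring in $P$ over a copy of $\C[W']$.

\subsection{Cluster algebras}

We use cluster algebras of geometric type over $\C$, see \cite{FZ4}. A seed consists of an extended cluster $\xx=(x_1,\dots,x_N)$, whose first $r$ entries are mutable, and an $N\times r$ integer matrix $\tilde B=(b_{ik})$ with skew-symmetrizable principal part. It has \emph{full rank} if $\tilde B$ has rank $r$. Mutation at $k$ replaces $x_k$ by $x_k'=M_k/x_k$, where
\[
M_k=\prod_i x_i^{[b_{ik}]_+}+\prod_i x_i^{[-b_{ik}]_+}.
\]
Put $L(\xx)=\C[x_1^{\pm1},\dots,x_r^{\pm1},x_{r+1},\dots,x_N]$. The cluster algebra $\mca$ is generated by all extended clusters. It is contained in the upper cluster algebra $\mcu=\bigcap_\xx L(\xx)$. Part (a) of the next lemma is essentially in \cite{GLS2}.

\begin{lemma}\label{lem:ufd}
Suppose that $\mca\subseteq S\subseteq\mcu$, where $S$ is a factorial ring whose units are the constants.
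\begin{enumerate}
\item[(a)] All cluster and frozen variables are irreducible in $S$, and $S=\mcu$.
\item[(b)] If $0\ne f\in S$ and $x_kf\in\C[\xx\setminus x_k]$, then $x_k$ is mutable and $x_k'$ divides $f$ in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
No column of $\tilde B$ is zero, because no $x_k$ is a unit. So $M_k$ is not a monomial, and a Laurent monomial in $\xx$ that lies in $\mcu$ has no negative exponent. The factors of $x_k$ in $S$ are Laurent monomials in $\xx$, so $x_k$ is irreducible.

An element of $\mcu$ lies in $L(\xx)$, so its denominator over $S$ involves only the mutable $x_k$. It also lies in $L(\mu_k\xx)$, so this denominator does not involve $x_k$. This proves (a).

For (b), write $f=F/x_k$. Since $f\in L(\xx)$, the variable $x_k$ is mutable. Since $f=Fx_k'/M_k$ lies in $L(\mu_k\xx)$ and $M_k$ has no monomial factor, $M_k$ divides $F$ in $\C[\xx\setminus x_k]$.
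\end{proof}

The following lemma lets us compare cluster structures without computing exchange matrices.

\begin{lemma}\label{lem:transport}
Let $S$ and $A$ be factorial rings with constant units, each with a cluster structure. Let $\pp$ be a subset of an extended cluster of $S$. Suppose that $S[\pp^{-1}]$ is a polynomial ring, possibly in no variables, over the Laurent polynomial ring $A[\pp^{\pm1}]$. For irreducible $y\in A$, let $\hat y$ be the irreducible element of $S$ that differs from $y$ by a Laurent monomial in $\pp$.

If $\pp\cup\hat\yy$ is contained, up to scalars, in an extended cluster of $S$ for one extended cluster $\yy$ of $A$, then the same is true for every extended cluster of $A$.
\end{lemma}

\begin{proof}
Let $\pp\cup\hat\yy\subseteq\xx$, and mutate $\yy$ at $y_k$. Clearing denominators in the exchange relation gives $\hat y_k\cdot\hat y_k'\pp^a\in\C[\xx\setminus\hat y_k]$ for some $a\ge0$. By Lemma~\ref{lem:ufd}, we can mutate $\xx$ at $\hat y_k$, and the new variable is an irreducible factor of $\hat y_k'\pp^a$. It is algebraically independent of $\pp$, so it is a scalar multiple of $\hat y_k'$.
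\end{proof}

\subsection{Poisson nilpotent algebras}

A \emph{bracket} is a skew-symmetric biderivation. Its \emph{Jacobiator} is $\{\{f,g\},h\}+\{\{g,h\},f\}+\{\{h,f\},g\}$. An element $f$ is \emph{normal} if it divides every $\{f,h\}$, and it is a \emph{Casimir} if every $\{f,h\}$ vanishes. A family $(x_i)$ is \emph{log-canonical} if $\{x_i,x_j\}\in\C x_ix_j$.

On a graded ring, a bracket is \emph{toric} if $\{f,h\}=t(\deg f,\deg h)fh$ for homogeneous $f,h$ and some skew-symmetric bilinear form $t$. Adding a toric bracket to a bracket of degree zero does not change the Jacobiator. It also does not affect normality or log-canonicity of homogeneous elements.

We use the following case of the theorem of Goodearl and Yakimov on symmetric Poisson-CGL extensions.

\begin{theorem}[{\cite[Theorems 5.5 and 11.1]{GY}}]\label{thm:GY}
Let $A=\C[z_1,\dots,z_N]$ be graded by a lattice, with $\deg z_k=\beta_k$, and let it carry a Poisson bracket of degree zero. Suppose that the lattice has an integral symmetric bilinear form with $(\beta_k,\beta_k)>0$, and that
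\begin{equation}\label{eq:cgl}
\{z_k,z_l\}-(\beta_k,\beta_l)z_kz_l\in\C[z_{k+1},\dots,z_{l-1}]\qquad(k<l).
\end{equation}
Then $A$ has a cluster structure of full rank with the following properties.
\begin{enumerate}
\item[(a)] We have $A=\mca=\mcu$. All extended clusters are homogeneous and log-canonical.
\item[(b)] Let $I_1\subset\dots\subset I_N$ be intervals of indices with $|I_k|=k$. Up to scalars, the irreducible homogeneous normal elements of the algebras $\C[z_i:i\in I_k]$, for $1\le k\le N$, form an extended cluster. Those of $A$ itself are the frozen variables.
\end{enumerate}
\end{theorem}

In particular, every $z_k$ is a cluster or frozen variable up to a scalar.

\begin{lemma}\label{lem:nocasimir}
In the setting of Theorem~\ref{thm:GY}, every Casimir of degree zero in the fraction field of $A$ is constant.
\end{lemma}

\begin{proof}
Order the monomials lexicographically, with $z_N$ most significant. Let $\Lambda$ be the skew-symmetric form with $\Lambda(e_k,e_l)=(\beta_k,\beta_l)$ for $k<l$. By \eqref{eq:cgl}, we have $\{z^a,z^b\}=\Lambda(a,b)z^{a+b}+(\text{lower terms})$.

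Let $f\neq0$ be a Casimir of degree zero. Let $a$ be the leading exponent of its numerator minus that of its denominator. Then $\sum a_k\beta_k=0$ and $\Lambda(a,\cdot)=0$. If $l$ is the largest index with $a_l\ne0$, then
\[
0=\Lambda(a,e_l)=\sum_{k<l}a_k(\beta_k,\beta_l)=-a_l(\beta_l,\beta_l),
\]
which is impossible. So $a=0$. Subtracting a suitable constant from $f$ gives a Casimir of degree zero that vanishes or has $a\neq0$. Hence $f$ is constant.
\end{proof}

\section{Poisson Brackets on Rings of Invariants}\label{sec:poisson}

\subsection{Brackets from orderings}

For a cotangent vector $\zeta$ at $w\in W$, define $\mu_i(\zeta)\in\mathfrak{gl}(V)$ by
\[
\tr(\mu_i(\zeta)\,\xi)=\zeta(\xi w_i)\qquad(\xi\in\mathfrak{gl}(V)).
\]
We write $\mu_i(f)=\mu_i(df)$. The following properties are immediate.
\begin{itemize}
\item[(M1)] If $W_i$ is a vector and $u_i\ne0$, then $\mu_i(\zeta)$ ranges over all operators with image in $\C u_i$.
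\item[(M2)] The function $\tr\mu_i(f)$ is a constant multiple of $\epsilon_if$.
\item[(M3)] If $f$ is $G$-invariant, then $\sum_i\mu_i(f)$ is a scalar matrix. Conversely, if the vectors span $V$ at $w$ and $\sum_i\mu_i(\zeta)=0$, then $\zeta$ is the differential of a rational invariant that is regular at $w$.
\end{itemize}

\begin{defn}
For a skew-symmetric $m\times m$ matrix $c$, put
\[
\{f,h\}_c=\sum_{i,j}c_{ij}\tr\big(\mu_i(f)\mu_j(h)\big),\qquad c_{ijk}=c_{ij}+c_{jk}+c_{ki}.
\]
For matrices $X,Y,Z$, put $\phi(X,Y,Z)=\tr([X,Y]Z)$.
\end{defn}

This bracket is $G$-invariant and multigraded, so it preserves $R$. By (M2) and (M3), replacing $c_{ij}$ by $c_{ij}+s_j-s_i$ changes its restriction to $R$ by a toric bracket.

\begin{lemma}\label{lem:jacobi}
On rational invariants $f,g,h$, the Jacobiator of $\{\,,\}_c$ equals
\begin{equation}\label{eq:jac}
-\tfrac12\sum_{i,j,k}c_{ijk}^2\,\phi\big(\mu_i(f),\mu_j(g),\mu_k(h)\big).
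\end{equation}
If $c_{ijk}^2=\kappa^2$ for all distinct $i,j,k$, then it equals
\begin{equation}\label{eq:jac2}
-\kappa^2\sum_i\phi\big(\mu_i(f),\mu_i(g),\mu_i(h)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $(\xi^a)$ be an orthonormal basis of $\mathfrak{gl}(V)$ for the trace form. Let $\xi^a_i$ be the vector field of $\xi^a$ on $W_i$. Then $\{f,h\}_c=\sum c_{ij}\,\xi_i^af\cdot\xi_j^ah$. The terms of the Jacobiator that differentiate $f$ twice add up to
\[
\sum c_{ij}c_{lk}\,[\xi^b_l,\xi^a_i]f\cdot\xi^a_jg\cdot\xi^b_kh=\sum_{i,j,k}c_{ij}c_{ik}\,\phi\big(\mu_i(f),\mu_j(g),\mu_k(h)\big).
\]
Adding the cyclic permutations, we find that $\phi(\mu_i(f),\mu_j(g),\mu_k(h))$ has the coefficient
\[
c_{ij}c_{ik}+c_{jk}c_{ji}+c_{ki}c_{kj}=\tfrac12\big(c_{ij}^2+c_{jk}^2+c_{ki}^2-c_{ijk}^2\big).
\]
By (M3), a coefficient that is independent of one of the three indices contributes nothing. This proves \eqref{eq:jac}.

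For \eqref{eq:jac2}, note that $c_{ijk}=0$ if two indices agree. The indicator function of the distinct triples is $1-\delta_{ij}-\delta_{jk}-\delta_{ki}+2\delta_{ij}\delta_{jk}$, and only its last term contributes.
\end{proof}

\begin{lemma}\label{lem:phi}
The expression $\phi(\mu_i(\zeta),\mu_i(\zeta'),\mu_i(\zeta''))$ vanishes for all $w$ and all $\zeta,\zeta',\zeta''\in T_w^*W$ if and only if $W_i$ has order at most $2$.
\end{lemma}

\begin{proof}
The expression defines a $\GL(V)$-equivariant map $S^3W_i\to\ext^3W_i$. For $W_i=V$ there is no nonzero such map. In terms of partitions,
\[
S^3(S^2V)=(6)+(4,2)+(2,2,2),\qquad\ext^3(S^2V)=(4,1,1)+(3,3),
\]
and for $\ext^2V$ one takes conjugate partitions \cite[I.8]{Mac}. There is no common constituent, so the map vanishes for these modules and for their duals.

Now let $W_i$ have highest weight $\ell\varpi_k$ and order at least $3$. Let $v_+,v_-$ be highest and lowest weight vectors, of weights $\lambda_+,\lambda_-$. The positive coordinates of $\lambda_+-\lambda_-$ add up to the order. So $\lambda_+-\lambda_-$ is not a sum of two or fewer roots.

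Take $w_i=v_++v_-$, and let $\theta$ be the highest root. Choose linear forms $\zeta,\zeta',\zeta''$ supported on the weight spaces of weights $\lambda_+-\theta$, $\lambda_-+\theta$, $\lambda_+$, respectively. Normalize them by $\zeta(e_{d1}v_+)=\zeta'(e_{1d}v_-)=\zeta''(v_+)=1$, where the $e_{ab}$ are matrix units. The forms $\zeta,\zeta''$ vanish on $\mathfrak{gl}(V)v_-$, and $\zeta'$ vanishes on $\mathfrak{gl}(V)v_+$. Hence
\[
\mu_i(\zeta)=e_{1d},\qquad\mu_i(\zeta')=e_{d1},\qquad\mu_i(\zeta'')=\operatorname{diag}(\lambda_+).
\]
The value of $\phi$ on these matrices is $\ell\ne0$.
\end{proof}

\begin{cor}\label{cor:standard}
Suppose that all arguments have order at most $2$, and let $c_{ij}=\sgn(j-i)$. Then $\{\,,\}_c$ is a Poisson bracket on $R$. A cyclic shift of the arguments changes it by a toric bracket.
\end{cor}

\begin{proof}
Here $c_{ijk}^2=1$ for distinct indices, so Lemmas~\ref{lem:jacobi} and~\ref{lem:phi} apply. Moving $W_1$ to the end adds $2(\delta_{j1}-\delta_{i1})$ to $c_{ij}$.
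\end{proof}

We call this the \emph{standard bracket}.

\subsection{Arbitrary multigraded brackets}

In this subsection, we assume that $n\ge d+3$ of the arguments are vectors. A derivation or bracket is \emph{multigraded} if it has multidegree zero.

\begin{lemma}\label{lem:lift}
Every multigraded derivation of $R$ is a linear combination of the $\epsilon_i$. Every multigraded bracket on $R$ is the restriction of a bivector field $\sum_{i<j}\pi_{ij}$ on $W$, where $\pi_{ij}\in\operatorname{End}_G(W_i\otimes W_j)$. If $W_i$ or $W_j$ is a vector, then
\[
\pi_{ij}(f,h)=t_{ij}(\epsilon_if\,\epsilon_jh-\epsilon_jf\,\epsilon_ih)+c_{ij}\tr\big(\mu_i(f)\mu_j(h)-\mu_j(f)\mu_i(h)\big)
\]
for some constants $t_{ij}$ and $c_{ij}$.
\end{lemma}

\begin{proof}
Let $W^\circ\subset W$ be the set where the vectors span $V$. Its complement has codimension $n-d+1\ge4$. So $H^0(W^\circ,\mathcal O)=\C[W]$ and $H^1(W^\circ,\mathcal O)=H^2(W^\circ,\mathcal O)=0$.

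The set $W^\circ$ is a principal $G$-bundle over a smooth open subset of $\operatorname{Spec}R$. Let $\mathcal T$ be its tangent bundle, and let $\mathcal Q$ be the pullback of the tangent bundle of the base. With $\mathfrak g=\mathfrak{sl}(V)$, we have exact sequences
\begin{gather*}
0\to\mathfrak g\otimes\mathcal O\to\mathcal T\to\mathcal Q\to0,\\
0\to S^2\mathfrak g\otimes\mathcal O\to\mathfrak g\otimes\mathcal T\to\ext^2\mathcal T\to\ext^2\mathcal Q\to0.
\end{gather*}
The bundle $\mathcal T$ is trivial. Hence all global sections of $\mathcal Q$ and $\ext^2\mathcal Q$ lift to polynomial vector and bivector fields on $W$. The group $G\times(\C^*)^m$ is reductive, so invariant sections have invariant lifts.

The invariant vector fields form the space $\bigoplus_i\operatorname{End}_G(W_i)$, which is spanned by the $\epsilon_i$. The invariant bivector fields form the space
\[
\bigoplus_{i<j}\operatorname{End}_G(W_i\otimes W_j)\ \oplus\ \bigoplus_i\operatorname{Hom}_G(S^2W_i,\ext^2W_i).
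\]
The second sum vanishes, since the tensor square of a rectangular module is multiplicity-free \cite{Ste}. Finally, by the Pieri rule, $V\otimes W_j$ has two irreducible summands. So its endomorphisms are spanned by the identity and $\sum e_{ab}\otimes e_{ba}$.
\end{proof}

We put $c_{ji}=-c_{ij}$ and $c_{ii}=0$. Thus $c_{ijk}$ is defined whenever two of its indices label vectors.

\begin{prop}\label{prop:rigid}
For every multigraded Poisson bracket on $R$, there is a constant $\kappa$ such that $c_{ijk}^2=\kappa^2$ whenever $i,j,k$ are distinct and $W_i,W_j$ are vectors.

If some argument has order at least $3$, then $\kappa=0$. In that case every rational invariant of multidegree zero that involves only the vectors is a Casimir.
\end{prop}

\begin{proof}
Fix an index $k$. The invariants of the vectors and $W_k$ form a Poisson subalgebra, because the bracket is multigraded. On it, the bracket is $\{\,,\}_c$ plus a toric bracket. So \eqref{eq:jac} vanishes there. By (M3), it vanishes on any three cotangent vectors that satisfy $\sum\mu_i=0$, at any point where the vectors span $V$.

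Choose vector indices $i,j,l_1,\dots,l_d$, distinct from each other and from $k$. Consider a point where $u_i=u_j=u\ne0$ and $u_{l_1},\dots,u_{l_d}$ is a basis. Let $\Pi_1,\dots,\Pi_d$ be the projectors associated with this basis. Choose $\alpha,\beta\in V^*$ with $\alpha(u)=1$ and $\beta(u)=0$, and put $X=u\otimes\alpha$ and $Y=u\otimes\beta$. Let $Z$ be any value of $\mu_k$ at this point. By (M1), there are cotangent vectors $\zeta,\zeta',\zeta''$ whose only nonzero components are
\[
\mu_i(\zeta)=-\mu_j(\zeta)=X,\qquad\mu_i(\zeta')=-\mu_j(\zeta')=Y,\qquad\mu_k(\zeta'')=Z,\quad\mu_{l_a}(\zeta'')=-\Pi_aZ.
\]
We have $[X,Y]=Y$. Evaluating \eqref{eq:jac} on these cotangent vectors gives
\begin{equation}\label{eq:test}
\sum_{a=1}^d\big(c_{ijk}^2-c_{ijl_a}^2\big)\,\beta(\Pi_aZu)=0.
\end{equation}

First let $W_k$ be a vector. Take $u_k=u_{l_1}$, not proportional to $u$. Then $\Pi_1Z=Z$, and we can arrange that $\beta(Zu)\ne0$. So $c_{ijk}^2=c_{ijl_1}^2$. Since $c_{ijk}^2$ is symmetric in its indices, it has one value $\kappa^2$ on all triples of distinct vectors.

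For general $k$, equation \eqref{eq:test} now reads $(c_{ijk}^2-\kappa^2)\beta(Zu)=0$. The module $W_k$ is nontrivial, so we can choose $Z$ non-scalar, and then choose $u,\beta$ with $\beta(Zu)\ne0$. This proves the first claim.

Suppose that $W_k$ has order at least $3$. On the subalgebra above, the Jacobiator is given by \eqref{eq:jac2}. By Lemma~\ref{lem:phi}, the vectors contribute nothing to it, and there are three cotangent vectors on $W_k$ with $\phi\ne0$. Using the projectors $\Pi_a$ as before, we extend each of them to a cotangent vector with $\sum\mu_i=0$. Hence $\kappa=0$.

Now let $W_1$ be a vector, and put $s_j=c_{1j}$. Since $\kappa=0$, we have $c_{ij}=s_j-s_i$ for every vector $W_i$ and every $j$. Let $h$ be a rational invariant of multidegree zero in the vectors. Then $\epsilon_ih=\tr\mu_i(h)=0$ for all $i$, and $\sum_i\mu_i(h)=0$. For $f\in R$, Lemma~\ref{lem:lift} and (M3) give
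\[
\{h,f\}=\sum_{i,j}(s_j-s_i)\tr\big(\mu_i(h)\mu_j(f)\big)=0.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{The standard bracket in a frame}

In this subsection and the next, all arguments belong to the list \eqref{eq:list}, the first $d$ arguments form a frame $U$, and $R$ carries the standard bracket.

\begin{lemma}\label{lem:frame}
For $f\in R$, we have
\begin{equation}\label{eq:P}
\{P,f\}=P\sum_{j>d}\tr\mu_j(f).
\end{equation}
For $f,h\in\C[W']$, we have $\{f^U,h^U\}=\{f,h\}^U$, where
\begin{equation}\label{eq:slice}
\{f,h\}=\sum_{i,j>d}\ \sum_{a,b=1}^d\big(\sgn(j-i)+\sgn(b-a)\big)\,e^i_{ba}f\cdot e^j_{ab}h,
\end{equation}
and $e^i_{ab}$ is the vector field of the matrix unit $e_{ab}$ on $W_i$.
\end{lemma}

\begin{proof}
By invariance under $\GL(V)$, we may compute at points where $U$ is the identity matrix. There $\mu_a(P)=Pe_{aa}$ for $a\le d$. By (M1), $\tr(e_{aa}\mu_b(f))=0$ for distinct $a,b\le d$. This gives \eqref{eq:P}.

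Put $\mu(f)=\sum_{j>d}\mu_j(f)$. Then $\mu_a(f^U)=-e_{aa}\mu(f)$ for $a\le d$. The terms of $\{f^U,h^U\}$ with exactly one index in the frame add up to $-\tr(\mu(f)\mu(h))+\tr(\mu(f)\mu(h))=0$. The terms with both indices in the frame add up to $\sum\sgn(b-a)\mu(f)_{ab}\,\mu(h)_{ba}$. Together with the remaining terms, this gives \eqref{eq:slice}.
\end{proof}

Thus \eqref{eq:slice} is a Poisson bracket on $\C[W']$. We now order the standard coordinates on $W'$, listing them argument by argument. On $V^*$, the coordinates $x_a$ are ordered by increasing $a$. On $S^2V^*$ and $\ext^2V^*$, the coordinates $x_{ab}$, with $a\le b$ and $a<b$ respectively, are ordered lexicographically. On $V$, $S^2V$ and $\ext^2V$, we use the same rules after the substitution $a\mapsto d+1-a$. Call the resulting list $z_1,z_2,\dots$.

Grade $\C[W']$ by $\Z^d\oplus\Z^{m-d}$, using the weight for the diagonal torus and the degrees in the arguments. Give $\Z^d$ the standard form, and make it orthogonal to $\Z^{m-d}$. The basis vectors of $\Z^{m-d}$ are taken to be pairwise orthogonal, of square length $1$ for arguments of order $1$ and of square length $0$ for arguments of order $2$. Then $(\beta_k,\beta_k)\in\{2,4\}$.

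\begin{lemma}\label{lem:cgl}
The bracket \eqref{eq:slice} satisfies \eqref{eq:cgl}.
\end{lemma}

\begin{proof}
Let $z,z'$ be coordinates on arguments $i<j$. Then
\[
\{z,z'\}=\sum_ae_{aa}z\cdot e_{aa}z'+2\sum_{a<b}e_{ba}z\cdot e_{ab}z'.
\]
The first sum is the required multiple of $zz'$. For $a<b$, the operator $e_{ba}$ moves a coordinate later within its argument, and $e_{ab}$ moves it earlier. So the second sum involves only coordinates between $z$ and $z'$.

Next let both coordinates belong to the same argument. By symmetry, we may assume that it is $V^*$, $S^2V^*$ or $\ext^2V^*$. On $V^*$, we get $\{x_a,x_b\}=x_ax_b$ for $a<b$. On a space of forms, with $x_{ba}=\pm x_{ab}$, we get
\begin{align*}
\{x_{ab},x_{a'b'}\}={}&\big(\sgn(a'-a)+\sgn(b'-b)\big)\,x_{ab'}x_{a'b}\\
&+\big(\sgn(b'-a)+\sgn(a'-b)\big)\,x_{aa'}x_{bb'}.
\end{align*}
If $a=a'$ and $b<b'$, this equals $(1+\delta_{ab})x_{ab}x_{ab'}$, as required.

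If $a<a'$, the two coefficients are $1+\sgn(b'-b)$ and $1+\sgn(a'-b)$. A term with coefficient $1$ equals $x_{ab}x_{a'b'}$. The number of such terms is $\delta_{bb'}+\delta_{ba'}$, which is the scalar product of the weights. A term with coefficient $2$ involves only coordinates strictly between $x_{ab}$ and $x_{a'b'}$.
\end{proof}

By Theorem~\ref{thm:GY}, the ring $\C[W']$ has a cluster structure. We identify $\C[W']$ with $\C[W']^U$. By \eqref{eq:chart}, every irreducible $y\in\C[W']$ gives an irreducible element $\hat y=P^{-\nu(y)}y$ of $R$, where $\nu$ is the order of vanishing along $P=0$. If $y$ is homogeneous, then $\hat y$ is multihomogeneous.

\subsection{Existence of cluster structures}

\begin{lemma}\label{lem:indep}
For every extended cluster $\yy$ of $\C[W']$, the elements of $\hat\yy$ are algebraically independent modulo $P$.
\end{lemma}

\begin{proof}
Otherwise, choose a nonzero polynomial in $\hat\yy$ that lies in $PR$ and has as few terms as possible. It has at least two terms, because $PR$ is a prime ideal that contains no $\hat y_i$.

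By \eqref{eq:P} and (M2), the family $\hat\yy\cup\{P\}$ is log-canonical, and $PR$ is a Poisson ideal. So the derivations $\epsilon_j$ and $\hat y_i^{-1}\{\hat y_i,\cdot\}$ act diagonally on monomials in $\hat\yy$. They also preserve the set of polynomials in $\hat\yy$ that lie in $PR$. By minimality, all terms of our polynomial have the same eigenvalues.

The ratio of two of the monomials is therefore a Laurent monomial $\hat\yy^a$, with $a\ne0$, that has multidegree zero and Poisson-commutes with every $\hat y_i$. Having multidegree zero, it is invariant under the center of $\GL(V)$. This center fixes each $y_i$ and scales $P$, so $\hat\yy^a=\yy^a$. Thus $\yy^a$ is a nonconstant Casimir of degree zero in the fraction field of $\C[W']$. This contradicts Lemma~\ref{lem:nocasimir}.
\end{proof}

\begin{theorem}\label{thm:exist}
Suppose that all arguments belong to the list \eqref{eq:list}, and that the first $d$ of them are vectors. Then $R$ has a multigraded cluster structure of full rank. Its extended clusters are the sets $\hat\yy\cup\{P\}$, where $\yy$ is an extended cluster of $\C[W']$ and $P$ is frozen. Moreover, $R[P^{-1}]=\mca[P^{-1}]$.
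\end{theorem}

\begin{proof}
By Lemma~\ref{lem:indep}, the value of $\nu$ on a Laurent polynomial in $\hat\yy\cup\{P\}$ is the least exponent of $P$ that occurs in it.

For a seed $(\yy,\tilde B)$, put $Y_k=\prod_iy_i^{b_{ik}}$, and add to $\tilde B$ a row with entries $b_{0k}=\nu(Y_k)$. Then $Y_k=P^{b_{0k}}\prod_i\hat y_i^{b_{ik}}$, and $\nu(1+Y_k)=\min(0,b_{0k})$. The exchange relation $y_ky_k'=(1+Y_k)\prod_iy_i^{[-b_{ik}]_+}$ becomes
\[
\hat y_k\hat y_k'=P^{[b_{0k}]_+}\prod_i\hat y_i^{[b_{ik}]_+}+P^{[-b_{0k}]_+}\prod_i\hat y_i^{[-b_{ik}]_+}.
\]
Under mutation at $k$, we have $Y_k'=Y_k^{-1}$ and $Y_j'=Y_jY_k^{[b_{kj}]_+}(1+Y_k)^{-b_{kj}}$ for $j\ne k$ \cite[Proposition 3.9]{FZ4}. Applying $\nu$ shows that the new row obeys the matrix mutation rule. We thus obtain a seed pattern, which is multigraded and of full rank.

For each of its seeds,
\[
L(\hat\yy\cup\{P\})=\big\{f\in L(\yy)[P^{\pm1}]:\nu(f)\ge0\big\}.
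\]
We intersect over all seeds, using Theorem~\ref{thm:GY}(a) and \eqref{eq:chart}. This gives
\[
\mcu=\{f\in R[P^{-1}]:\nu(f)\ge0\}=R.
\]
The last claim holds because $\C[W']$ is generated by its cluster and frozen variables.
\end{proof}

\begin{example}
Let $d=2$, with two vectors and a symmetric form $\omega$. Put $\omega_{ij}=\omega(u_i,u_j)$. The frozen variables are $P$, $\omega_{12}$ and $\det\omega$. The exchange relation is $\omega_{11}\omega_{22}=\omega_{12}^2+P^2\det\omega$.
\end{example}

\subsection{Non-existence of cluster structures}

\begin{theorem}\label{thm:nonexist}
Suppose that at least $d+3$ arguments are vectors, and that some argument has order at least $3$. Then $R$ has no multigraded cluster structure that has full rank or has at least $m$ frozen variables.
\end{theorem}

\begin{proof}
Suppose that such a structure exists, and let $(\xx,\tilde B)$ be a seed. For $v\in\C^N$, put $D_v=\sum_iv_ix_i\,\partial/\partial x_i$.

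If $v^T\tilde B=0$, then every cluster variable is an eigenvector of $D_v$. So $D_v$ is a multigraded derivation of $\mcu=R$. By Lemma~\ref{lem:lift}, it is a combination of $\epsilon_1,\dots,\epsilon_m$. Hence $N-\operatorname{rank}\tilde B\le m$. If there are at least $m$ frozen variables, it follows that $\operatorname{rank}\tilde B\ge N-m\ge r$. So in both cases $\tilde B$ has full rank.

By \cite[Theorem 4.5]{GSV}, there is then a skew-symmetric matrix $\Lambda$ such that $\Lambda\tilde B$ has rank $r$, and such that every extended cluster is log-canonical for the Poisson bracket $\{x_i,x_j\}=\Lambda_{ij}x_ix_j$. This bracket preserves each ring $L(\xx)$. So it is a multigraded Poisson bracket on $R$.

Let $h$ be a nonconstant rational invariant of multidegree zero in the vectors, for example a cross-ratio of four Pl\"ucker coordinates. By Proposition~\ref{prop:rigid}, $h$ is a Casimir. So $D_vh=0$ for every row $v$ of $\Lambda$. Also $D_vh=0$ whenever $v^T\tilde B=0$, since the $\epsilon_i$ annihilate $h$.

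These vectors $v$ span $\C^N$. Indeed, a vector orthogonal to all of them has the form $\tilde Bb$ with $\Lambda\tilde Bb=0$, and this forces $b=0$. Hence $h$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:fu}]
The ring does not depend on the ordering of the arguments, so Theorem~\ref{thm:main} follows from Theorems~\ref{thm:exist} and~\ref{thm:nonexist}. The module $\ext^kV$ has order $\min(k,d-k)$, so Corollary~\ref{cor:fu} follows from Theorem~\ref{thm:nonexist} and Lemma~\ref{lem:ufd}.
\end{proof}

\section{Orthogonal and Symplectic Invariants}\label{sec:classical}

From now on, the arguments are ordered cyclically, and frames consist of consecutive vectors. Every frame gives a cluster structure, by applying Theorem~\ref{thm:exist} after a cyclic shift. By Corollary~\ref{cor:standard}, the normal multihomogeneous elements do not depend on this shift. In Sections~\ref{sec:shift} and~\ref{sec:weyl}, we consider variables up to scalars.

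\subsection{The cluster structure is unchanged when the frame is shifted}\label{sec:shift}

This statement plays the role that independence of the cut plays in \cite{Fu}.

Suppose that the arguments are $u_0,\dots,u_d,W''$, in this cyclic order. Let $p_b$ be the determinant of the vectors $u_0,\dots,u_d$ with $u_b$ omitted, and put $\pp=\{p_0,\dots,p_d\}$. Let $g$ be the matrix with columns
\begin{equation}\label{eq:g}
g_a=\sum_{b<a}(-1)^bp_bu_b=-\sum_{b\ge a}(-1)^bp_bu_b\qquad(1\le a\le d).
\end{equation}
For $f\in\C[W'']$, put $f^g(w)=f(g^{-1}w'')$. We give $\C[W'']$ the bracket \eqref{eq:slice} and the cluster structure of Theorem~\ref{thm:GY}.

\begin{lemma}\label{lem:twoflags}
For homogeneous $f,h\in\C[W'']$, we have
\begin{equation}\label{eq:twoflags}
\{f^g,h^g\}-\{f,h\}^g\in\C f^gh^g,\qquad\{p_b,f^g\}\in\C\,p_bf^g.
\end{equation}
\end{lemma}

\begin{proof}
By a decorated flag we mean a sequence $F=(F^1,\dots,F^d)$ of nonzero decomposable extensors $F^a\in\ext^aV$ that represent nested subspaces. Put $F^0=1$. Let $\mathcal F$ be the variety of triples $(F,\bar F,w'')$ in which $F$ and $\bar F$ are transverse decorated flags. On $\mathcal F$, define
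\[
p_b=F^b\wedge\bar F^{d-b},\qquad g_a=\pm F^a\cap\bar F^{d-a+1},
\]
where $\cap$ is the intersection product. Give $\mathcal F$ the bracket $\{\,,\}_c$ with $c_{ij}=\sgn(j-i)$, treating $F$ as the first argument and $\bar F$ as the second. The torus $(\C^*)^{2d}$ rescales the extensors. It preserves this bracket, and the functions $p_b$ and $f^g$ are weight vectors for it.

For $n\in\{d,d+1\}$, define a rational map $\Psi_n\colon V^n\oplus W''\dashrightarrow\mathcal F$ by
\[
F^a=u_0\wedge\dots\wedge u_{a-1},\qquad\bar F^a=u_{n-a}\wedge\dots\wedge u_{n-1}.
\]
With suitable signs in the definition of $g_a$, the map $\Psi_{d+1}$ recovers the functions $p_b$ and \eqref{eq:g}.

We claim that $\Psi_n$ preserves brackets, up to a bracket that is toric for $(\C^*)^{2d}$. It suffices to check this on the coordinates of $F^a$, $\bar F^b$ and $w''$. Brackets that involve a coordinate of $w''$ are preserved exactly. In a bracket of two wedges, the term with indices $i,j$ exchanges $u_i$ in the first wedge with $u_j$ in the second. If $i\ne j$, this term vanishes as soon as $u_i$ occurs in the second wedge or $u_j$ occurs in the first. So all brackets among the $F^a$ vanish, as they do on $\mathcal F$, and likewise for $\bar F$. In the bracket of $F^a$ with $\bar F^b$, all terms with $i>j$ vanish. This bracket therefore differs from the one on $\mathcal F$ only by the absence of the terms with $i=j$. Each of those terms equals the product of the two coordinates. This proves the claim.

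For $n=d$, every $p_b$ equals $P$, and $g$ equals $PU$ up to signs of the columns. By Lemma~\ref{lem:frame} and the claim, identities of the form \eqref{eq:twoflags} hold for the bracket of $\mathcal F$ along the image of $\Psi_d$. All terms in each identity have the same weight, and the torus translates of this image cover $\mathcal F$. So the identities hold on all of $\mathcal F$. Pulling them back by $\Psi_{d+1}$ proves the lemma.
\end{proof}

\begin{prop}\label{prop:shift}
The frames $(u_0,\dots,u_{d-1})$ and $(u_1,\dots,u_d)$ give the same extended clusters in $R$. If $y$ is a cluster or frozen variable of $\C[W'']$, then $y^g$ is a Laurent monomial in $\pp$ times a cluster or frozen variable of $R$.
\end{prop}

\begin{proof}
Let $z_1,z_2,\dots$ be the ordered coordinates on $W''$, and let $U=(u_0,\dots,u_{d-1})$. In this frame, the list of coordinates starts with those of $u_d$, which are $\pm p_b/p_d$ for $b<d$. It continues with $z_1^U,z_2^U,\dots$. Let $A_k$ be the algebra generated by the coordinates up to $z_k^U$.

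By \eqref{eq:g}, the matrix $U^{-1}g$ is upper triangular, with entries of the form $0$ or $\pm p_b$ and with nonzero diagonal. Upper triangular matrices preserve each algebra $\C[z_1,\dots,z_k]$. Hence
\[
A_k[\pp^{\pm1}]=\C[z_1,\dots,z_k]^g[\pp^{\pm1}].
\]
In particular, $R[\pp^{-1}]=\C[W'']^g[\pp^{\pm1}]$. For irreducible $y\in\C[W'']$, we write $\hat y$ for the irreducible element of $R$ that differs from $y^g$ by a Laurent monomial in $\pp$.

Let $y$ be an irreducible homogeneous normal element of $\C[z_1,\dots,z_k]$. By Lemma~\ref{lem:twoflags}, $y^g$ is normal in $A_k[\pp^{\pm1}]$. It is also irreducible and multihomogeneous. Since $A_k$ is factorial, $y^g$ is a Laurent monomial in $\pp$ times an irreducible homogeneous normal element of $A_k$.

The coordinates of $u_d$ are log-canonical. So Theorem~\ref{thm:GY}(b) shows that $\pp\cup\hat\yy$ is an extended cluster for the frame $U$, where $\yy$ is the extended cluster of $\C[W'']$ given by the initial intervals. By Lemma~\ref{lem:transport}, the same is true for every extended cluster $\yy$ of $\C[W'']$.

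In the frame $(u_1,\dots,u_d)$, the coordinates of $u_0$ come last. The second expression in \eqref{eq:g} shows that the change of frame is lower triangular. The same argument, with final intervals in place of initial ones, shows that every $\pp\cup\hat\yy$ is an extended cluster for this frame too.

Thus the two cluster structures share an extended cluster. By Lemma~\ref{lem:transport}, applied with $\pp=\emptyset$, they share all extended clusters.
\end{proof}

Consequently, all frames inside one run of consecutive vectors give the same variables.

\begin{lemma}\label{lem:delete}
Let $R'\subset R$ be the ring obtained by deleting an argument adjacent to the frame. For this frame, every cluster or frozen variable of $R'$ is a cluster or frozen variable of $R$.
\end{lemma}

\begin{proof}
The deleted argument is the first or the last one in $W'$, so the remaining coordinates form an interval. Apply Theorem~\ref{thm:GY}(b) to a chain that passes through this interval. It gives an extended cluster of $R'$ that is contained in an extended cluster of $R$. Now apply Lemma~\ref{lem:transport} with $\pp=\{P\}$.
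\end{proof}

\subsection{The Weyl generators are cluster or frozen variables}\label{sec:weyl}

\begin{prop}\label{prop:weyl}
Let $n\ge d\ge3$, and let the arguments be $u_1,\dots,u_n,\omega$, where $\omega$ ranges over $S^2V^*$ or $\ext^2V^*$. Then all nonzero determinants $\det(u_{i_1},\dots,u_{i_d})$ and pairings $\omega(u_i,u_j)$ are cluster or frozen variables of $R$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:shift} and Lemma~\ref{lem:delete}, we may delete any argument that is adjacent to some frame.

For a determinant, first delete $\omega$. After that, any vector can be deleted as long as more than $d$ vectors remain. So we may assume that only $u_{i_1},\dots,u_{i_d}$ remain, and then the determinant is the frozen variable $P$.

For a pairing with $i\le j$, repeatedly delete the first or the last vector, keeping $u_i$ and $u_j$, as long as more than $d$ vectors remain. There are two possible outcomes.

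If we reach $d$ vectors, then $\omega(u_i,u_j)$ is one of the coordinates $x_{ab}^U$. It is not divisible by $P$, so it is a cluster or frozen variable.

Otherwise $u_i$ and $u_j$ have become the first and the last vector. We then delete the vector in position $d+1$ until only $d+1$ vectors remain. Rename them $u_0,\dots,u_d$. By \eqref{eq:g}, we have
\[
x_{1d}^g=\omega(g_1,g_d)=\pm p_0p_d\,\omega(u_0,u_d).
\]
Since $d\ge3$, no $p_b$ divides $\omega(u_0,u_d)$. So Proposition~\ref{prop:shift} applies and gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:classical}}

Let $R$ be the ring of $G$-invariants of $V^n\oplus W$ and one further argument $\omega$ in $S^2V^*$ or $\ext^2V^*$, placed last. In part (a) we take $W=0$. Let $\delta$ be the determinant of $\omega$ in the symmetric case, and its Pfaffian in the skew-symmetric case.

Every $\mu_i(\delta)$ is a constant multiple of $\delta$ times the identity matrix. So $\delta$ is normal. It is also irreducible and homogeneous. By Theorem~\ref{thm:GY}(b), we may rescale $\delta$ so that it is a frozen variable of $R$.

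The hypersurface $\{\delta=1\}$ is a single $G$-orbit, with stabilizer conjugate to $K$. Therefore
\[
\bar R:=R/(\delta-1)\cong\C[V^n\oplus W]^K.
\]
This ring is factorial by \cite[Theorem 3.17]{PV}, and it has dimension $\dim R-1$.

Cluster and frozen variables are homogeneous in $\omega$, so their images in $\bar R$ are nonzero. For each extended cluster $\xx$, every element of $\bar R$ is a Laurent polynomial in the images of $\xx\setminus\delta$. By the dimension count, these images are algebraically independent. So setting $\delta=1$ gives a seed pattern in $\bar R$, with
\[
\bar\mca\subseteq\bar R\subseteq\bar\mcu.
\]
Lemma~\ref{lem:ufd} gives $\bar R=\bar\mcu$. This proves (b). The statement about matrices follows from the isomorphism of $K$-modules $\operatorname{End}V\cong S^2V\oplus\ext^2V$.

If $W=0$, then the pairings and determinants lie in $\bar\mca$ by Proposition~\ref{prop:weyl}. They generate $\bar R$, by Weyl's first fundamental theorems for $\SO(V)$ and $\Sp(V)$ \cite{Weyl}. Hence $\bar\mca=\bar R$, which proves (a). \qed

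\subsection{Further results and open problems}

Proposition~\ref{prop:rigid} also explains why cyclic orderings appear throughout this subject.

\begin{cor}
Let $n\ge d+3$. Every multigraded Poisson bracket on the Pl\"ucker ring $\C[V^n]^{\SL(V)}$ is the sum of a toric bracket and a multiple of the standard bracket for some ordering of the vectors.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:lift}, the bracket is $\{\,,\}_c$ up to a toric bracket. After adding $s_j-s_i$ to $c_{ij}$, we may assume that $c_{1j}=\kappa$ for all $j\ne1$. Then $c_{ij}=c_{1ij}=\pm\kappa$ for all distinct $i,j\neq1$. If $\kappa=0$, we are done. Otherwise, the signs define a tournament. The equalities $c_{ijk}^2=\kappa^2$ exclude oriented triangles, so this tournament is a linear order.
\end{proof}

Three questions remain open.
\begin{itemize}
\item Which non-rectangular modules can be added to a large collection of vectors? For such modules, Lemma~\ref{lem:lift} allows further terms in the bracket.
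\item Which collections of forms admit a cluster structure when there are fewer than $d$ vectors, so that no frame exists?
\item For which arguments does $R=\mca$ hold in Theorem~\ref{thm:exist} without inverting $P$?
\end{itemize}

\end{document}
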